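\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title[Indices of newborn critical points]{Morse indices of newborn critical points of real functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When two complex conjugate critical points of a real function collide and become real, their Morse indices are determined by the degrees of three Floer groups of the function before the collision. Its smooth topology, even together with complex conjugation, in general determines only the parities of these indices. This solves a problem of V.A.~Vassiliev.
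\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This paper determines the Morse indices of the real critical points that are created in a Morse surgery. In a family of real analytic functions, two complex conjugate critical points can meet at a real point and turn into real critical points of indices $q$ and $q+1$. We find $q$ from the function before the surgery.

The question comes from the classification of real Morse perturbations of singularities. Following Lyashko and Looijenga, one uses the critical values of a perturbation as its coordinates. Vassiliev's algorithm (see \cite{APLT}, Chapter V) moves these values and follows the changes of the intersection matrix of vanishing cycles. When two conjugate critical points collide, the intersection index of their vanishing cycles gives the parity of $q$. For singularities of corank at most two this is enough, since $q$ can take at most two neighboring values. For greater coranks it is not. Problem 1F of \cite{Vprob} asks for a convenient topological characteristic of the function before the collision that predicts the integer $q$. To our knowledge, the parity rule has remained the only general result.

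Our answer has three parts. First, $q$ is an invariant of the symplectic topology of a level manifold, and we give a formula for it (Theorem \ref{tform}). Second, the parity rule cannot be improved within smooth topology: two polynomials can be equivalent by a diffeomorphism of $\C^n$ commuting with complex conjugation and still produce any two admissible values of $q$ of the same parity (Theorem \ref{tsmooth}). Third, a finite set of algebraic data, attached to one perturbation of a singularity of any corank, allows one to compute all Morse indices after any chain of surgeries (Theorem \ref{talg}).

We use the gradings of Lagrangian submanifolds due to Kontsevich and Seidel \cite{Sgr}, and Seidel's theory of mutations \cite{Smut}, \cite{Sbook}. Floer theory was applied to complexifications of real Morse functions in \cite{Smore} and \cite{J}. A difference between the smooth and the symplectic topology of vanishing cycles, without real structures, was found in \cite{Sknot} and \cite{KS}. The diffeomorphisms of Theorem \ref{tsmooth} come from the well-known rotation of a Gibbons--Hawking space with collinear centers, see \cite{GH}, \cite{Kr}.

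\subsection{Main objects and definitions (see also \cite{AVGZ})}

Throughout, $n=m+1\ge 3$. Complex conjugation in $\C^n$ is denoted by $c$, and $B\subset\C^n$ is a closed ball centered at the origin. A holomorphic function, map or coordinate system is {\em real} if it commutes with complex conjugation. For $0\le q\le m$, put
$$Q_q(y)=-y_1^2-\dots-y_q^2+y_{q+1}^2+\dots+y_m^2 .$$

\begin{definition}\rm
A {\em birth of index $q$} is a family $f_\tau$, $|\tau|<\varepsilon$, of real holomorphic functions in a neighborhood of $B$ with the following properties. Near a real interior point of $B$, in real holomorphic coordinates $(x,y)$ depending continuously on $\tau$,
\begin{equation}\label{birth}
f_\tau=a(\tau)+x^3+e(\tau)x+Q_q(y),
\end{equation}
where $e(\tau)$ has the sign of $-\tau$. The level set $f_0^{-1}(a(0))$ has no other singular points in $B$ and is transversal to $\partial B$.
\end{definition}

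This is what happens when a generic path in a real versal deformation crosses the caustic. For $\tau>0$ the function (\ref{birth}) has real critical points of Morse indices $q$ and $q+1$. For $\tau<0$ its critical values are $a\pm ih$, where
\begin{equation}\label{hh}
h=2(e/3)^{3/2}.
\end{equation}
Denote by $\gamma_\tau$ the segment from $a$ to $a+ih$.

\begin{definition}\rm
A {\em marked function} is a pair $(f,\gamma)$, where $f$ is a real holomorphic function in a neighborhood of $B$ and $\gamma:[0,1]\to\C$ is a smooth immersed path, such that

a) the value $a=\gamma(0)$ is real;

b) all sets $f^{-1}(\gamma(s))$ are transversal to $\partial B$, and for $s<1$ they contain no critical points of $f$ in $B$;

c) the set $f^{-1}(\gamma(1))$ contains exactly one critical point in $B$, and this point is Morse.

An {\em isotopy} is a smooth one-parameter family of marked functions.
\end{definition}

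For example, $(f_\tau,\gamma_\tau)$ is a marked function for all $\tau<0$ close to $0$.

A marked function defines three Lagrangian submanifolds of the completed level manifold $f^{-1}(a)\cap B$. These are the sphere $V$ vanishing along $\gamma$, the conjugate sphere $\bar V=c(V)$, and the set $R$ of real points. Their graded Floer groups $HF$ are recalled in \S\ref{sinv}. If a group $HF(L_0,L_1)$ is one-dimensional, we write $d(L_0,L_1)$ for its degree.

\subsection{Main results}

\begin{theorem}[see \S\ref{sform}]\label{tform}
Let $f_\tau$ be a birth of index $q$, and let $(f,\gamma)$ be any marked function isotopic to $(f_\tau,\gamma_\tau)$, where $\tau<0$ is close to $0$. Then the groups $HF(\bar V,R)$, $HF(R,V)$ and $HF(\bar V,V)$ of $(f,\gamma)$ are one-dimensional, and
\begin{equation}\label{main}
q=d(\bar V,R)+d(R,V)-d(\bar V,V).
\end{equation}
\end{theorem}

The function $f$ can be far from the collision. If $V$ can be moved by a Lagrangian isotopy so that it meets its conjugate transversally at a single point, then the right side of (\ref{main}) is just an inertia index of a quadratic form at this point, see Lemma \ref{langle}.

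Consider now the polynomials
$$F_q=x^3+x+Q_q(y),\qquad q=0,\dots,m .$$
Up to real rescalings, $F_q$ is any member with $\tau<0$ of the birth $x^3-\tau x+Q_q(y)$.

\begin{theorem}[see \S\ref{ssmooth}]\label{tsmooth}
If $q\equiv q' \pmod 2$, then there is a diffeomorphism $\Phi$ of $\C^n$ that commutes with $c$, preserves the orientations of $\C^n$ and $\R^n$, and satisfies $F_{q'}\circ\Phi=F_q$. If $q\not\equiv q'\pmod 2$, then no homeomorphism commuting with $c$ satisfies this equation.
\end{theorem}

Thus, no invariant of a function considered as a smooth conjugation-equivariant map can predict more than the parity of $q$ in general. The holomorphic classification of the same polynomials is different.

\begin{corollary}[see \S\ref{sform}]\label{chol}
If $F_{q'}\circ\Psi=F_q$ for a real holomorphic automorphism $\Psi$ of $\C^n$, then $q=q'$.
\end{corollary}

The terms used in the last theorem are explained in \S\ref{salg}.

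\begin{theorem}[see \S\ref{salg}]\label{talg}
Let $f_\lambda$ be a real miniversal deformation of a real isolated singularity with Milnor number $\mu$. With every small generic real $\lambda$ one can associate a directed $A_\infty$-category $\CC(\lambda)$ over $\F_2$, given by finitely many structure constants, whose objects
\begin{equation}\label{objects}
\bar S_\mu,\dots,\bar S_1,\ R,\ S_1,\dots,S_\mu
\end{equation}
include a pair $S_j,\bar S_j$ for each critical point of $f_\lambda$. These categories have the following properties.

1. If the $j$-th critical point is real, then its Morse index equals
$$d(\bar S_j,R)+d(R,S_j)-d(\bar S_j,S_j).$$

2. If $\lambda$ and $\lambda'$ are connected by a generic real path, then $\CC(\lambda')$ is obtained from $\CC(\lambda)$, up to quasi-isomorphism and shifts of objects, by a sequence of mutations. This sequence is determined by the motion of the critical values along the path.
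\end{theorem}

\section{An isotopy invariant of marked functions}\label{sinv}

\subsection{Level manifolds and vanishing spheres}

A {\em potential} is a smooth, strictly plurisubharmonic, $c$-invariant function $\varphi$ on $B$ that equals $|z|^2$ near $\partial B$. The potentials form a convex set. Let $J$ be the complex structure. Put $\sigma=-d\varphi\circ J$ and $\omega=d\sigma$. Then $\omega$ is a K\"ahler form, and $c^*\sigma=-\sigma$.

Let $(f,\gamma)$ be a marked function. For $v=\gamma(s)$, $s<1$, the manifold $X_v=f^{-1}(v)\cap B$ with the form $\sigma$ is a Liouville domain. Indeed, its Liouville field is the gradient of $\varphi|_{X_v}$, which points outwards along the boundary. Denote by $\hat X_v$ the completion of $X_v$ by a conical end. The involution $c$ extends to $\hat X_a$ and reverses $\sigma$. Its fixed set $R$ is a properly embedded Lagrangian submanifold, conical at infinity, on which $\sigma$ vanishes.

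We use the following form of Moser's lemma, see \cite{CE}, Proposition 11.8.
\smallskip

(M) {\it For a smooth family $(X^t,\sigma_t)$, $t\in[0,1]$, of Liouville domains, there is a smooth family of diffeomorphisms $\psi_t:\hat X^0\to\hat X^t$, $\psi_0=\mathrm{id}$, such that $\psi_t^*\sigma_t-\sigma_0$ is the differential of a compactly supported function.}
\smallskip

Once the family is smoothly trivialized, $\psi_t$ is obtained by integrating the Gray and Moser vector fields. These fields are determined by the forms $\sigma_t$ and by cut-off functions of the conical coordinate, and they do not change when all $\sigma_t$ are replaced by $-\sigma_t$. Therefore $\psi_t$ depends smoothly on additional parameters. For the same reason, if the domains carry involutions reversing $\sigma_t$, then an equivariant trivialization gives equivariant maps $\psi_t$.

The $\omega$-orthogonal complements of the level sets define a parallel transport along $\gamma$. For $s$ close to $1$, the points of $X_{\gamma(s)}$ that it carries to the critical point form a Lagrangian sphere, see \cite{Sbook}, \S16. We call it the {\em small vanishing sphere}.

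\begin{definition}\rm
A {\em vanishing sphere} of $(f,\gamma)$ is the member $V=V_0$ of a smooth family of Lagrangian spheres $V_s\subset\hat X_{\gamma(s)}$, $0\le s<1$, that are the small vanishing spheres for $s$ close to $1$.
\end{definition}

By (M), such a sphere exists and is unique up to Lagrangian isotopy. If the parallel transport of the small vanishing spheres back along the whole of $\gamma$ stays inside $B$, then it gives such a family.

\begin{remark}\rm\label{rshell}
Let $\varphi=|z|^2$. Suppose that $|\grad f|\ge k$ on a spherical shell of width $w$ in $B$ surrounding the critical point. In this shell, the horizontal lift of a unit vector has length at most $1/k$. Hence the transport stays inside $B$ whenever $\gamma$ is shorter than $kw$.
\end{remark}

\subsection{Graded Floer groups}

The holomorphic form $\Omega=dz_1\wedge\dots\wedge dz_n/df$ has no zeros on $X_a$ and is real on the real part of $X_a$. Extend $J$ to an $\omega$-compatible almost complex structure on $\hat X_a$ reversed by $c$, and extend $\Omega$ to a complex volume form. These extensions are unique up to homotopy.

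A {\em grading} of a Lagrangian submanifold $L$ is a continuous function $\alpha:L\to\R$ such that the values of $\Omega$ on $T_pL$ lie in $e^{\pi i\alpha(p)}\R$. We always give $R$ the grading that vanishes on $R\cap X_a$. Since $m\ge2$, Lagrangian spheres in $\hat X_a$ are simply connected. So they are exact and have gradings, which are unique up to adding integers. Their Lagrangian isotopies extend to compactly supported Hamiltonian isotopies.

We need the following standard facts, see \cite{Fl}, \cite{Sgr}, \cite{KS}, \cite{Sbook}.
\smallskip

(F) {\it Let $L_0,L_1$ be exact graded Lagrangian submanifolds, one of which is closed, while the other is closed or conical at infinity. They have a graded Floer group $HF(L_0,L_1)$ over $\F_2$. It is unchanged by compactly supported Hamiltonian isotopies of either submanifold, by the identifications} (M), {\it and by homotopies of $J$ and $\Omega$. If $L_0$ and $L_1$ are transversal, then it is the cohomology of a complex with basis $L_0\cap L_1$, in which a point $p$ has degree
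\begin{equation}\label{deg}
m+\alpha_1(p)-\alpha_0(p)-\frac{\theta_1+\dots+\theta_m}{\pi}.
\end{equation}
Here $\alpha_0,\alpha_1$ are the gradings, and the angles $\theta_j\in(0,\pi)$ are such that, in some unitary coordinates, $T_pL_0=\R^m$ and $T_pL_1=e^{i\theta_1}\R\oplus\dots\oplus e^{i\theta_m}\R$.}

\subsection{The invariant}

\begin{definition}\rm
A marked function is {\em elementary} if its groups $HF(\bar V,R)$, $HF(R,V)$ and $HF(\bar V,V)$ are one-dimensional. In this case we put
$$\iota(f,\gamma)=d(\bar V,R)+d(R,V)-d(\bar V,V).$$
\end{definition}

By (\ref{deg}), this number does not depend on the gradings of $V$ and $\bar V$.

\begin{proposition}\label{pinv}
The property of being elementary and the number $\iota(f,\gamma)$ do not depend on the choice of the potential and of the vanishing sphere. They are preserved by isotopies of marked functions.
\end{proposition}

\noindent{\it Proof.}
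Let $(f^t,\gamma^t)$ be an isotopy and $\varphi^t$ a smooth family of potentials, $t\in[0,1]$. For some $s_0<1$, the small vanishing spheres over $\gamma^t(s_0)$ exist for all $t$ and depend smoothly on $t$. Applying (M) in the variable $s$, with $t$ as a parameter, we get a smooth family of vanishing spheres $V^t$ over the real values $\gamma^t(0)$.

Now apply the equivariant version of (M) in the variable $t$. It identifies the completed level manifolds over these real values, together with their involutions and their real parts. The spheres $V^t$ and $\bar V^t$ become Lagrangian isotopies in a fixed manifold, and $J$ and $\Omega$ vary by a homotopy. By (F), the three graded groups do not depend on $t$. Any two potentials are joined by a segment, and any two vanishing spheres of a marked function are Lagrangian isotopic. This proves all the assertions. \hfill$\Box$

\begin{lemma}\label{langle}
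Suppose that $V$ and $\bar V$ have exactly one common point $p$ and are transversal there. Then $p\in R$, and in a suitable orthonormal basis of $T_pR$ we have
$$T_pV=e^{i\psi_1}\R\oplus\dots\oplus e^{i\psi_m}\R,\qquad 0<|\psi_j|<\pi/2 .$$
The marked function is elementary, and $\iota(f,\gamma)$ is the number of positive $\psi_j$.
\end{lemma}

\noindent{\it Proof.}
The set $V\cap\bar V$ is $c$-invariant and contains $V\cap R$, so $V\cap R=\bar V\cap R=\{p\}$. Since $T_pV$ is transversal to its conjugate, it contains no non-zero real or purely imaginary vectors. Hence $T_pV=\{\xi+iA\xi:\xi\in T_pR\}$ for an invertible real operator $A$, which is symmetric because $V$ is Lagrangian. Diagonalize $A$ and write its eigenvalues as $\tan\psi_j$.

Each of the three Floer complexes has one generator. In the combination defining $\iota$ the gradings cancel, and by (\ref{deg}) the $j$-th coordinate contributes $1-(\theta'+\theta''-\theta''')/\pi$. Here $\theta',\theta'',\theta'''$ are the angles from $\bar V$ to $R$, from $R$ to $V$, and from $\bar V$ to $V$. If $\psi_j>0$, these angles are $\psi_j$, $\psi_j$, $2\psi_j$, and the contribution is $1$. If $\psi_j<0$, they are $\pi+\psi_j$, $\pi+\psi_j$, $\pi+2\psi_j$, and the contribution is $0$. \hfill$\Box$
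\medskip

Up to sign, the signature of $A$ is the Leray--Kashiwara index of the three tangent planes. The role of Floer theory is to show that it is the same for all such positions of $V$.

\section{Proof of Theorem \ref{tform}}\label{sform}

\subsection{Sums with a cubic polynomial}

Let $e>0$, $x_0=i\sqrt{e/3}$, and let $h$ be given by (\ref{hh}). Then $x_0$ is a critical point of $x^3+ex$ with critical value $ih$.

\begin{lemma}\label{lsum}
Let $(f,\gamma)$ be a marked function. Suppose that in a $c$-invariant open set $U\subset B$ there are real holomorphic coordinates $(x,y)$ in which $\omega$ is a positive constant multiple of the standard form and
$$f=x^3+ex+g(y).$$
Suppose also that

a$)$ the critical point over $\gamma(1)$ is $(x_0,P)\in U$, where $P$ is a real Morse critical point of $g$ of index $q$;

b$)$ $\gamma$ is a straight segment, and the parallel transport of the small vanishing spheres back along $\gamma$ stays in $U$.

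Then $(f,\gamma)$ is elementary and $\iota(f,\gamma)=q$.
\end{lemma}

\noindent{\it Proof.}
Put $u=g(P)$ and write $u+ih-a=\ell\kappa$, where $\ell>0$, $\kappa=e^{i\chi}$ and $0<\chi<\pi$. Up to parametrization, the transport along $\gamma$ is the gradient flow of $\re(\bar\kappa f)$. So we can take for $V$ the intersection of $X_a$ with the stable manifold of $(x_0,P)$.

In $U$, this flow is the product of the gradient flows of $\re(\bar\kappa(x^3+ex))$ and $\re(\bar\kappa g)$. Each of them preserves the corresponding imaginary part. Therefore every point $(x,y)\in V$ satisfies
$$x^3+ex=ih-s\kappa,\qquad g(y)=u-(\ell-s)\kappa$$
for some $s\in[0,\ell]$, and $s=\ell$ implies $y=P$.

The coordinate $x$ lies on the arc $I$ through $x_0$ that doubly covers the segment from $ih$ to the real number $a-u$. The ends of $I$ are two of the roots of $x^3+ex=a-u$. For any real right side, this equation has one real root and two non-real ones. If $a=u$, then $I$ is the segment from $0$ to $i\sqrt e$. By continuity in $a-u$, the ends of $I$ are always the real root $x_1$ and the root in the upper half-plane. The interior of $I$ contains $x_0$ and does not meet the real axis, because $x^3+ex$ is not real on it. So $\im x>0$ on $I\setminus\{x_1\}$.

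It follows that $\im x>0$ at all points of $V$ except for the real point $p=(x_1,P)$. Hence $V\cap\bar V=\{p\}$.

Since $dg(P)=0$, the space $T_pX_a$ is the $y$-space, and $T_pV$ is the tangent space at $P$ of the stable manifold of $\re(\bar\kappa g)$. After a real orthogonal change of coordinates, the quadratic part of $g$ at $P$ is $\sum k_jy_j^2$, with exactly $q$ negative coefficients. Then $T_pV$ is the sum of the lines on which $k_jy_j^2$ is a non-positive multiple of $\kappa$. These lines are $e^{i\psi_j}\R$, where
$$\psi_j=\chi/2\in(0,\pi/2)\ \mbox{ if } k_j<0,\qquad \psi_j=(\chi-\pi)/2\in(-\pi/2,0)\ \mbox{ if } k_j>0 .$$
In particular, $V$ and $\bar V$ are transversal at $p$, and Lemma \ref{langle} applies. \hfill$\Box$
\medskip

In the particular case $g=a+Q_q$, we have $x\in[0,i\sqrt e]$ and $|y|^2=|Q_q(y)|\le h$ during the whole transport. So condition b) holds for the vertical segment $\gamma$ as soon as $U$ contains the set
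$$K_e=\{|x|^2\le e,\ |y|^2\le h\}.$$

\begin{example}\rm
For small generic positive $e,e_1,\dots,e_m$, the perturbation $x^3+ex+\sum(y_j^3-e_jy_j)$ of the singularity $x^3+\sum y_j^3$ has no real critical points. It has $2^m$ critical values in the upper half-plane. Join them to the real axis by vertical segments. By Lemma \ref{lsum} and Remark \ref{rshell}, $\iota$ takes each value $q$ on exactly $\binom mq$ of these segments.
\end{example}

\subsection{Proof of Theorem \ref{tform}}

By Proposition \ref{pinv}, it suffices to treat $(f_\tau,\gamma_\tau)$ for one $\tau<0$, as close to $0$ as we like, and for one potential. We choose a potential that is flat in the coordinates $w=(x,y)$ of (\ref{birth}).

Denote by $\max_\delta$ a regularized maximum that coincides with the usual maximum when its two arguments differ by at least $\delta/2$. It takes pairs of smooth strictly plurisubharmonic functions to smooth strictly plurisubharmonic functions, see \cite{CE}, Chapter 3.

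Let $z_\tau\in\R^n$ be the origin of the coordinates $w$. Choose $r,\delta>0$ so that, for all small $\tau$, the ball $|z-z_\tau|\le r$ lies in the coordinate chart and in the interior of $B$, and $\delta(2+|w|^2)<r^2$ on this ball. Put
$$\varphi=|z|^2-|z-z_\tau|^2+\max\nolimits_\delta\left(|z-z_\tau|^2,\ \delta+\delta|w|^2\right)$$
in this ball, and $\varphi=|z|^2$ outside it. The two formulas agree near the boundary of the ball, and $|z|^2-|z-z_\tau|^2$ is pluriharmonic. So $\varphi$ is a potential.

On the set $U=\{|z-z_\tau|^2<\delta/2\}$, this potential differs from $\delta|w|^2$ by a pluriharmonic function. Since $e(\tau)\to0$, the set $U$ contains $K_{e(\tau)}$ for all $\tau<0$ sufficiently close to $0$. Lemma \ref{lsum} now gives $\iota(f_\tau,\gamma_\tau)=q$. \hfill$\Box$

\subsection{Proof of Corollary \ref{chol}}

Let $\gamma$ be the segment from $0$ to the upper critical value of $F_{q'}$. We first check that $(F_{q'},\gamma)$ is a marked function in every sufficiently large ball.

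If a level set is not transversal at $(x,y)\ne0$ to a sphere centered at $0$, then $3x^2+1=k\bar x$ and $\partial Q_{q'}/\partial y_j=k\bar y_j$ for some $k\in\C$. If $y\neq0$, then $|k|=2$, so $x$ is bounded and $|Q_{q'}(y)|=|y|^2$. If $y=0$, then $F_{q'}=x^3+x$. In both cases, a bound for $|F_{q'}|$ gives a bound for $(x,y)$, as required.

With the potential $|z|^2$, Lemma \ref{lsum} gives $\iota(F_{q'},\gamma)=q'$. In the global real coordinates $w=\Psi^{-1}(z)$, the same function has the form $F_q$. Let $U$ be a bounded $c$-invariant neighborhood of $\Psi(K_1)$, and let $C>1+\sup_U|z|^2$. Take $B$ of squared radius greater than $C+2$, and then $\delta>0$ with $\delta|w|^2\le1$ on $B$. The function $\max_1(|z|^2,\,C+\delta|w|^2)$ is a potential and equals $C+\delta|w|^2$ on $U$. With this potential, Lemma \ref{lsum} gives $\iota(F_{q'},\gamma)=q$. By Proposition \ref{pinv}, $q=q'$. \hfill$\Box$

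\section{Proof of Theorem \ref{tsmooth}}\label{ssmooth}

\subsection{A flow on a cubic surface}

Consider the polynomial $F=x^3+x+y_1^2+y_2^2$, the surface $X=F^{-1}(0)\subset\C^3$, and the involution $\rho(x,y)=(x,-y)$.

\begin{lemma}\label{lflow}
There is a smooth flow $r_t$ on $X$ such that $r_\pi=\rho$ and $c\,r_t\,c=r_{-t}$.
\end{lemma}

\noindent{\it Proof.}
In the coordinates $u=y_1+iy_2$, $w=-y_1+iy_2$, the surface and the involutions are
$$uw=(x+i)x(x-i),\qquad c(x,u,w)=(\bar x,-\bar w,-\bar u),\qquad \rho(x,u,w)=(x,-u,-w).$$
Let $j$ run through $\{-1,0,1\}$. Denote by $Z$ the set of points $(\xi,\eta)\in\C^3\times\C^3$ for which the number $x=\xi_j\bar\eta_j+ij$ does not depend on $j$. Map $Z$ to $X$ by
$$(\xi,\eta)\mapsto\Big(x,\ \prod\xi_j,\ \prod\bar\eta_j\Big).$$
The group $G=\{g\in(\C^*)^3:\prod g_j=1\}$ acts on $Z$ by $(\xi_j,\eta_j)\mapsto(g_j\xi_j,\bar g_j^{-1}\eta_j)$.

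This makes $Z$ a smooth principal $G$-bundle over $X$. Indeed, fix $k$ and consider the open part of $X$ where $x\ne ij$ for both $j\ne k$. Over this part, the two numbers $\xi_j$, $j\neq k$, can take arbitrary non-zero values, and they determine all other coordinates as smooth functions of $x,u,w$. The three parts cover $X$.

Write $G=T\times G_+$, where $T$ is the compact torus and $G_+$ consists of the positive triples $(e^{s_j})$, $\sum s_j=0$. The squared norm on a $G_+$-orbit is
$$\sum_j\left(e^{2s_j}|\xi_j|^2+e^{-2s_j}|\eta_j|^2\right).$$
Since $\xi_j\eta_j\ne0$ for at least two values of $j$, this function is proper and has positive definite Hessian. So it has a unique critical point, which depends smoothly on the orbit. These critical points form the set $Y\subset Z$ on which $|\xi_j|^2-|\eta_j|^2$ does not depend on $j$. Hence $Y$ is a smooth principal $T$-bundle over $X$.

Thus $Y$ is given in $\C^6$ by the condition that none of the three numbers
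$$|\xi_j|^2-|\eta_j|^2,\qquad 2\re(\xi_j\bar\eta_j),\qquad \im(\xi_j\bar\eta_j)+j$$
depends on $j$. Consider the linear flow
$$(\xi_j,\eta_j)\mapsto(\xi_j\cos t-\eta_j\sin t,\ \xi_j\sin t+\eta_j\cos t).$$
It rotates the pair formed by the first two numbers through the angle $2t$ and preserves the third. So it preserves $Y$. It also commutes with $T$, and hence descends to a smooth flow $r_t$ on $X$.

For $t=\pi$, all six coordinates change sign. Since $u$ and $w$ are products of three factors, $r_\pi=\rho$. The involution $c$ is covered by the map of $Y$ that replaces $(\xi_j,\eta_j)$ with $(-\eta_{-j},-\xi_{-j})$. This map conjugates the rotation through $t$ to the rotation through $-t$. \hfill$\Box$

\subsection{Equal parities}

The function $|\grad F|^2=|3x^2+1|^2+4|y|^2$ is proper and vanishes only at the critical points, whose values are $\pm2i/\sqrt{27}$. So the parallel transport for the standard metric is defined on entire level sets along all paths avoiding these values.

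Let $\Sigma$ be the strip $|\im v|<1/4$. Transport along the segments $[0,v]$ identifies $F^{-1}(\Sigma)$ with $\Sigma\times X$. Since $c$ and $\rho$ are isometries, they take the form
$$c(v,p)=(\bar v,c(p)),\qquad \rho(v,p)=(v,\rho(p)).$$
Choose a smooth function $\theta:\R\to\R$ with $\theta(s)=0$ for $s\ge1/8$ and $\theta(-s)=\pi-\theta(s)$. Define a map $\Theta:\C^3\to\C^3$ by
$$\Theta(v,p)=(v,r_{\theta(\im v)}(p))\quad\mbox{on } F^{-1}(\Sigma),$$
by $\Theta=\mathrm{id}$ where $\im F\ge1/8$, and by $\Theta=\rho$ where $\im F\le-1/8$. These definitions agree on the overlaps. So $\Theta$ is a diffeomorphism preserving $F$.

We claim that $c\,\Theta=\Theta\rho\, c$. This is immediate where $|\im F|\ge1/8$. Over $\Sigma$, put $t=\theta(\im v)$. Since $r_{2\pi}=\rho^2=\mathrm{id}$, Lemma \ref{lflow} gives
$$\Theta\rho\, c(v,p)=(\bar v,r_{\pi-t}\,r_\pi\, c(p))=(\bar v,r_{-t}\,c(p))=(\bar v,c\,r_t(p))=c\,\Theta(v,p).$$

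The linear map $L(x,y)=(x,iy)$ satisfies $Lc=\rho\, cL$. Hence $\Phi=\Theta L$ commutes with $c$, and
$$F\circ\Phi=F\circ L=x^3+x-y_1^2-y_2^2 .$$
This proves the equivalence of $F_0$ and $F_2$ for $n=3$. Adding the same quadratic form in $n-3$ further variables to both polynomials, we get the equivalence of $F_q$ and $F_{q+2}$ for all $n$ and $q\le m-2$. Compositions give all pairs of equal parity.

Each of the basic diffeomorphisms is complex linear on an open set, so it preserves the orientation of $\C^n$. If the resulting map reverses the orientation of $\R^n$, compose it with $y_1\mapsto-y_1$.

\subsection{Different parities}

This part is the parity rule of \cite{APLT}, \cite{Vprob}. Let $V\subset F_q^{-1}(0)$ be the sphere from the proof of Lemma \ref{lsum}. Orient it arbitrarily, and orient $\bar V$ by means of $c$. At their only common point, the tangent spaces have bases whose $j$-th vectors are $e^{i\psi_j}$ and $e^{-i\psi_j}$ in the $j$-th coordinate line. Therefore
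$$\langle\bar V,V\rangle=\pm\prod_j\operatorname{sign}\sin2\psi_j=\pm(-1)^q,$$
with signs depending only on $m$.

As above, $F_q$ is a fibration over its regular values. By the Picard--Lefschetz formula, the monodromy $H$ around the upper critical value acts on $H_m(F_q^{-1}(0))$ by $H\delta=\delta\pm\langle\delta,V\rangle V$, again with a sign depending only on $m$. So the image of $H-1$ is the infinite cyclic group generated by $V$, and
$$(H-1)\,c_*V=\varepsilon_m(-1)^q\,V,\qquad \varepsilon_m=\pm1 .$$
This equation is unchanged when $V$ is replaced by $-V$. A homeomorphism $\Phi$ commuting with $c$ and satisfying $F_{q'}\circ\Phi=F_q$ intertwines the operators $H$ and $c_*$ of the two polynomials. Hence $(-1)^q=(-1)^{q'}$. \hfill$\Box$

\section{Chains of surgeries. Proof of Theorem \ref{talg}}\label{salg}

The real part of a level manifold changes when a real critical value passes through the level. To follow arbitrary chains of surgeries, we add one variable in such a way that this never happens.

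\subsection{The categories $\CC(\lambda)$}

Let $B'\subset\C^{n+1}$ be a Milnor ball of the singularity $x^3+f_0(z)$, with the standard potential. Consider the functions
$$G_\lambda(x,z)=x^3+ex+f_\lambda(z).$$
First choose a small $e>0$. Then restrict $\lambda$ to a complex ball so small that the critical values $u_1,\dots,u_\mu$ of $f_\lambda$ satisfy $|u_j|<h/2$. The critical values of $G_\lambda$ are $u_j\pm ih$.

If $e$ and $\lambda$ are small enough, then all level sets of $G_\lambda$ over the disc $|v|\le2h$ are transversal to $\partial B'$. Also, $|\grad G_\lambda|$ is bounded below on a fixed shell by a positive constant independent of $e$ and $\lambda$. So we may assume that Remark \ref{rshell} applies to all paths of length at most $2h$.

The value $0$ is regular for all $G_\lambda$. Applying (M) along the radii of the parameter ball, we identify the completions of all the manifolds $G_\lambda^{-1}(0)\cap B'$ with one manifold $M$. It has an involution $c$ with fixed set $R$. For real $\lambda$ the identification is equivariant.

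Call $\lambda$ {\em generic} if the $\mu$ points $u_j+ih$ lie on different rays from $0$. Distinct critical values are local coordinates on the base of a miniversal deformation, so generic values are dense among both complex and real ones. For a generic $\lambda$, the segments from $0$ to $u_j+ih$ form a distinguished system of paths for these critical values. Number them as in \cite{Sbook}, \S16, and let $S_1,\dots,S_\mu\subset M$ be their vanishing spheres. Put $\bar S_j=c(S_j)$, and grade all these spheres arbitrarily.

These spheres and $R$ are objects of the wrapped Fukaya category of $M$ over $\F_2$, see \cite{AS}. It contains the Fukaya category of closed exact Lagrangian submanifolds, and its morphism groups are the groups (F) whenever one of the two objects is closed. We define $\CC(\lambda)$ as its {\em directed subcategory} on the ordered collection (\ref{objects}). This means that the morphism complex from an object to a later one is the Floer complex, the endomorphisms are the multiples of the identity, and there are no morphisms to earlier objects. The complexes are finite-dimensional, and at most $2\mu$ non-identity morphisms can be composable. So there are finitely many structure constants.

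\subsection{Proof of statement 1}

Let $\lambda$ be real and generic, and let the $j$-th critical point of $f_\lambda$ be real. Apply Lemma \ref{lsum}, in $n+1$ variables, to $G_\lambda$ and the segment from $0$ to $u_j+ih$, with $g=f_\lambda$. It says that the three groups in question are one-dimensional and that the stated combination of their degrees is the Morse index of this point. \hfill$\Box$

\subsection{Proof of statement 2}

A {\em Hurwitz move} replaces two neighboring spheres $(L,L')$ of an ordered collection by $(\tau_LL',L)$, where $\tau_L$ is the Dehn twist. The inverse move replaces them by $(L',\tau_{L'}^{-1}L)$.

The corresponding {\em mutations} of a directed category replace $(L,L')$ by the pairs of twisted complexes
$$\big(\Cone(\hom(L,L')\otimes L\to L'),\ L\big)\qquad\mbox{and}\qquad\big(L',\ \Cone(L\to\hom(L,L')^*\otimes L')[-1]\big),$$
and then pass to the directed subcategory on the new collection. These are finite operations of linear algebra.

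We use the following theorem of Seidel (\cite{Smut}; \cite{Sbook}, \S5 and \S17): {\it a Hurwitz move or its inverse changes the directed subcategory by the corresponding mutation, up to quasi-isomorphism and shifts of objects.}

The non-compact object $R$, which we never move, does not affect the proof. Indeed, by Corollary 17.17 of \cite{Sbook}, the sphere $\tau_LL'$ is isomorphic to the first cone $E$ in the derived category of closed Lagrangian submanifolds, and hence also in the larger category. All morphism complexes from earlier to later members of the mutated collection, except for $\hom(E,L)$, are the same over the directed category and over the full one. For $\hom(E,L)$, the first complex is a subcomplex of the second. The quotient is acyclic, because $L$ is a sphere and the product of $HF(L,L')$ and $HF(L',L)$ with values in the top degree of $HF(L,L)$ is a perfect pairing. The inverse move is treated in the same way.

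Now take a generic real path from $\lambda$ to $\lambda'$. At finitely many moments two critical values of the function coincide. Bypass each such moment by a small half-circle in the complexified parameter $\tau$ of the path. If two critical points collide, the difference of their values is of order $\tau^{3/2}$, so on the half-circle they turn around each other through $3\pi/2$. If only the values collide, the difference is of order $\tau$, and they turn through $\pi$. We obtain a motion of $\mu$ distinct points $u_j+ih$, which is determined up to homotopy by the original motion of the critical values.

During this motion, the spheres $S_j\subset M$ change by Lagrangian isotopies until two of the points cross a common ray from $0$. At such a moment the collection undergoes a Hurwitz move or its inverse at the corresponding pair $(S_j,S_{j+1})$, according to which point is nearer to $0$; see \cite{Sbook}, \S16.

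Since $c$ reverses the symplectic form, $c\,\tau_S\,c$ is isotopic to $\tau_{\bar S}^{-1}$. Therefore the move $(S_j,S_{j+1})\mapsto(\tau_{S_j}S_{j+1},S_j)$ is accompanied by
$$(\bar S_{j+1},\bar S_j)\mapsto(\bar S_j,\tau_{\bar S_j}^{-1}\bar S_{j+1}).$$
This is the inverse Hurwitz move at the symmetric place of the collection (\ref{objects}). Thus each crossing of a ray changes the directed category by two prescribed mutations. At the end of the path we arrive at the collection defining $\CC(\lambda')$. \hfill$\Box$
\medskip

The formula of statement 1 is not affected by shifts of objects. So it can be applied directly to the result of these mutations, and it gives the indices of all real critical points of $f_{\lambda'}$.

\section{Two problems}

Theorem \ref{talg} takes one category $\CC(\lambda)$ as its input, just as the algorithm of \cite{APLT} takes one intersection matrix. We have not computed these categories. It would be useful to describe them explicitly for the unimodal singularities of corank three.

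The polynomials of Theorem \ref{tsmooth} are perturbations of different real forms of one complex singularity. We do not know whether two elementary marked perturbations of the same real singularity can be equivariantly homeomorphic in a whole Milnor ball and have different values of $\iota$.

\end{document}
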